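\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem*{myass}{Assumption}
\newtheorem{myque}[mydef]{Question}
\theoremstyle{plain}
\newtheorem{mysen}[mydef]{Theorem}
\newtheorem{mylem}[mydef]{Lemma}
\newtheorem{myfact}[mydef]{Fact}
\newtheorem{myclaim}{Claim}
\newtheorem*{mysenx}{Theorem}

\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Coll}{Coll}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\dK}{\mathbb{K}}
\newcommand{\dL}{\mathbb{L}}
\newcommand{\dM}{\mathbb{M}}
\newcommand{\dO}{\mathbb{O}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dQ}{\mathbb{Q}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dS}{\mathbb{S}}
\newcommand{\dT}{\mathbb{T}}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\ZFC}{\mathsf{ZFC}}
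\newcommand{\GCH}{\mathsf{GCH}}

\title[Failure of Approachability at every Singular for every Cofinality]{Failure of Approachability at the Successor of every Singular for every Cofinality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03E05, Secondary: 03E04, 03E35, 03E55}

\begin{document}

\begin{abstract}
From a proper class of supercompact cardinals we obtain a model of $\GCH$ in which, for every singular $\delta$ and every regular $\mu$ with $\cf(\delta)<\mu<\delta$, stationarily many points of cofinality $\mu$ in $\delta^+$ are good but not approachable. By a theorem of Shelah, this range of cofinalities cannot be enlarged. We also show that the set of $n$ with $\aleph_{\omega+1}\cap\cof(\aleph_n)\notin I[\aleph_{\omega+1}]$ can be any prescribed set of positive integers.
\end{abstract}

\maketitle

Forcing gives a great deal of control over successors of regular cardinals. Successors of singular cardinals are more rigid, and it is often hard to tell where the theorems of $\ZFC$ end and independence begins. The approachability ideal $I[\delta^+]$ is a good example. Shelah proved that for singular $\delta$ it contains the set of all points of cofinality at most $\cf(\delta)$, as well as a stationary set of points of each regular cofinality below $\delta$. In the other direction, he used a supercompact cardinal to force $\aleph_{\omega+1}\cap\cof(\aleph_1)\notin I[\aleph_{\omega+1}]$ (see \cite{She79} and \cite{Eis10}). Whether larger cofinalities can behave in the same way stayed open for about forty years.

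Jakob and Levine \cite{JL} settled this. For each fixed $n\geq1$ they built a model of $\GCH$ with stationarily many good, non-approachable points of cofinality $\aleph_n$ in $\aleph_{\omega+1}$. Their theorem has been extended in two directions. Jakob \cite{Jak} obtained $\delta^+\cap\cof(\mu)\notin I[\delta^+]$ simultaneously for all $\delta$ of \emph{countable} cofinality and all regular uncountable $\mu<\delta$. Jakob and Poveda \cite{JP} treated singulars of any cofinality. They obtained the failure at any \emph{one} prescribed pair $(\delta,\mu)$ with $\cf(\delta)<\mu<\delta$, and a model in which every singular $\delta$ has \emph{unboundedly many} such $\mu$. Both global results start from a proper class of supercompact cardinals.

We show that the same hypothesis gives the failure at all pairs at once.

\begin{mysenx}
Assume that there is a proper class of supercompact cardinals. There is a class forcing extension satisfying $\GCH$ in which, for every singular $\delta$ and every regular $\mu<\delta$,
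$$\delta^+\cap\cof(\mu)\in I[\delta^+]\iff\mu\leq\cf(\delta).$$
Moreover, if $\cf(\delta)<\mu$, stationarily many $\gamma\in\delta^+\cap\cof(\mu)$ are good but not approachable.
\end{mysenx}

Goodness refers to a scale, and Theorem \ref{Main} specifies which scales are allowed. At $\aleph_\omega$ all of them are. The construction has a parameter which switches individual cofinalities on and off, and the theorem above is the case where all are switched on. Other choices show that $\ZFC+\GCH$ proves no relation between the different uncountable cofinalities at $\aleph_{\omega+1}$:

\begin{mysenx}
Assume that there is a proper class of supercompact cardinals and let $X\subseteq\omega\smallsetminus\{0\}$. There is a class forcing extension satisfying $\GCH$ in which $\aleph_{\omega+1}\cap\cof(\aleph_n)\notin I[\aleph_{\omega+1}]$ if and only if $n\in X$.
\end{mysenx}

The basic plan is that of \cite{JL}: reflect $\delta^+$ below a supercompact cardinal, and use generically measurable cardinals to collapse its reflection to $\mu$ without making it approachable. From \cite{JP} we take the idea of doing this with a Magidor product of one-point Prikry forcings, which causes a failure of covering. Term forcing, which goes back to Laver, is used in both \cite{Jak} and \cite{JP}. Our construction differs in how the pieces are assembled. All the Prikry-type forcings are defined in the ground model and combined in a single product, and the collapses are done only afterwards. Non-approachability is derived from a covering criterion which is unaffected by the other factors of the product. No embedding has to be lifted through the final forcing.

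Section 1 recalls the combinatorial notions. Section 2 contains the lemmas on products of Prikry-type forcings. In Section 3 we study the one-point forcing, and in Section 4 we define the model. Section 5 proves the main theorem. Section 6 deals with the cofinalities which are switched off.

We assume familiarity with forcing and large cardinals, including the facts about Levy collapses, term forcing and lifted embeddings in \cite{Cum10}.

\section{Combinatorics at Successors of Singulars}

In this section $\delta$ is a singular cardinal.

\begin{mydef}
A set $S\subseteq\delta^+$ belongs to $I[\delta^+]$ if there are a sequence $(x_\beta)_{\beta<\delta^+}$ of bounded subsets of $\delta^+$ and a club $C$ such that every $\gamma\in S\cap C$ has a cofinal subset of order type $\cf(\gamma)$ whose proper initial segments all occur in $(x_\beta)_{\beta<\gamma}$.
\end{mydef}

\begin{mydef}
Let $\theta$ be a limit ordinal and $d\colon[\delta^+]^2\to\theta$.
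\begin{enumerate}
\item $d$ is \emph{subadditive} if $d(\alpha,\gamma)\leq\max\{d(\alpha,\beta),d(\beta,\gamma)\}$ for $\alpha<\beta<\gamma$.
\item $d$ is \emph{normal} if $\sup_{\beta<\delta^+}|\{\alpha<\beta\mid d(\alpha,\beta)\leq i\}|<\delta$ for every $i<\theta$.
\item An ordinal $\gamma$ is \emph{$d$-approachable} if $d$ is bounded below $\theta$ on the pairs from some cofinal subset of $\gamma$.
\end{enumerate}
\end{mydef}

The following is due to Shelah (see \cite[Section 3, especially Corollary 3.35]{Eis10}).

\begin{myfact}\label{Shelah}
The set $\delta^+\cap\cof(\leq\!\cf(\delta))$ is in $I[\delta^+]$, and there is a normal subadditive $d\colon[\delta^+]^2\to\cf(\delta)$. If $\delta$ is a strong limit and $d$ is any such coloring, then a set $S\subseteq\delta^+\cap\cof(>\!\cf(\delta))$ is in $I[\delta^+]$ if and only if all but nonstationarily many $\gamma\in S$ are $d$-approachable.
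\end{myfact}

The last statement also holds for colorings into any $\theta$ with $\cf(\theta)=\cf(\delta)$: compose with a nondecreasing cofinal map from $\theta$ to $\cf(\theta)$. This lets us use a ground model coloring even when the old cofinality of $\delta$ is collapsed. When $\delta$ is a strong limit, we say ``approachable'' for ``$d$-approachable'', which is unambiguous modulo clubs.

\begin{mylem}[{\cite[Remark 28]{She79}}]\label{Refine}
Let $d\colon[\delta^+]^2\to\theta$ be subadditive and let $\gamma$ be $d$-approachable with $\cf(\gamma)>\theta$. Then every cofinal $B\subseteq\gamma$ has a cofinal subset on which $d$ is bounded.
\end{mylem}

\begin{proof}
Let $d$ be bounded by $i$ on a cofinal set $A$. Choose cofinal increasing sequences $\alpha_\varepsilon\in A$ and $\beta_\varepsilon\in B$, for $\varepsilon<\cf(\gamma)$, with $\alpha_\varepsilon<\beta_\varepsilon<\alpha_{\varepsilon+1}$. On an unbounded set of $\varepsilon$, the value $\max\{i,d(\alpha_\varepsilon,\beta_\varepsilon),d(\beta_\varepsilon,\alpha_{\varepsilon+1})\}$ is constant. By subadditivity it bounds $d$ on the corresponding $\beta_\varepsilon$.
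\end{proof}

\begin{mydef}
Let $a$ be a set of ordinals without a maximum. For ordinal functions on $a$, write $f<^*g$ if $f(x)<g(x)$ for all sufficiently large $x\in a$. Let $(f_\beta)_{\beta<\gamma}$ be $<^*$-increasing.
\begin{enumerate}
\item $\gamma$ is \emph{good} if there is a cofinal $A\subseteq\gamma$ such that $(f_\beta(x))_{\beta\in A}$ is strictly increasing for all sufficiently large $x\in a$.
\item $h$ is an \emph{exact upper bound} if $f_\beta<^*h$ for all $\beta$, and every $g<^*h$ satisfies $g<^*f_\beta$ for some $\beta$.
\end{enumerate}
If $a$ is a cofinal set of regular cardinals in $\delta$ with $|a|<\delta$, a \emph{scale on $a$} is a $<^*$-increasing cofinal sequence in $\prod a$ of length $\delta^+$.
\end{mydef}

We use the following standard facts (see \cite{AM10} and \cite{Eis10}).

\begin{myfact}\label{Scales}
\begin{enumerate}
\item If $2^\delta=\delta^+$, every cofinal set $a$ of regular cardinals in $\delta$ with $|a|<\delta$ carries a scale. Two scales on $a$ have the same good points of cofinality $>|a|$, modulo a club.
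\item If $\cf(\gamma)>|a|$ and a $<^*$-increasing sequence $(f_\beta)_{\beta<\gamma}$ has an exact upper bound $h$ with $\cf(h(x))=\cf(\gamma)$ for all $x\in a$, then $\gamma$ is good.
\end{enumerate}
\end{myfact}

\section{Products of Prikry-Type Forcings}

We call a forcing \emph{${<}\nu$-distributive} if every intersection of fewer than $\nu$ dense open sets is dense. Such a forcing adds no sequences of length ${<}\nu$, and any fewer than $\nu$ members of a generic filter have a lower bound in the filter. Easton's lemma holds in this form: a ${<}\nu$-closed forcing is ${<}\nu$-distributive after any $\nu$-cc forcing. Indeed, its usual proof shows that every dense open set of the extension contains one from the ground model.

\begin{mydef}
Let $\dP$ be a forcing with a second ordering ${\leq_0}\subseteq{\leq}$, called \emph{direct extension}. $\dP$ is of \emph{Prikry type} if for every statement of the forcing language, every condition has a direct extension deciding it. For regular $\nu$, $\dP$ is \emph{$\nu$-bounding} if whenever $p\Vdash\tau<\nu$, there are $q\leq_0p$ and $\beta<\nu$ with $q\Vdash\tau<\beta$.
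\end{mydef}

\begin{mylem}\label{Basic}
Let $\dP$ be of Prikry type, let $\nu$ be regular and uncountable, and let $(\dP,\leq_0)$ be ${<}\nu$-distributive.
\begin{enumerate}
\item Names for elements or subsets of a set of size ${<}\nu$ can be decided by direct extensions.
\item If $|\dL|<\nu$, every bounded subset of $\nu$ added by $\dL\times\dP$ is added by $\dL$.
\item If $\nu'\geq\nu$ is regular and $\dP$ is $\nu'$-bounding, then $\dP$ forces $\cf(\nu')\geq\nu$.
\end{enumerate}
\end{mylem}

\begin{proof}
For (1), decide all the membership statements at once. For (2), force with $\dP$ first. By (1), each nice $\dL$-name for a bounded subset of $\nu$ is in the ground model. For (3), bound fewer than $\nu$ names at once.
\end{proof}

\begin{mydef}
Let $I$ be a set of ordinals and let $\dP_i$, $i\in I$, be of Prikry type. Their \emph{Magidor product} $\dP$ is the set $\prod_{i\in I}\dP_i$, where $q\leq p$ if $q(i)\leq p(i)$ for all $i$ and $q(i)\leq_0p(i)$ for all but finitely many $i$. We let $q\leq_0p$ if $q(i)\leq_0p(i)$ for all $i$. Restrictions are written $\dP_{<i}$, $p_{\geq i}$ and so on, so that $\dP\cong\dP_{<i}\times\dP_{\geq i}$.

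Let $(\nu_i)_{i\in I}$ be nondecreasing uncountable regular cardinals with $|\dP_{<i}|<\nu_i$. We say that $\dP$ is \emph{separated} by them if the following holds. Whenever each $\mathcal D_i$ is a family of fewer than $\nu_i$ dense open subsets of $(\dP_{\geq i},\leq_0)$, every condition has a direct extension $q$ with $q_{\geq i}\in\bigcap\mathcal D_i$ for all $i$.
\end{mydef}

\begin{mylem}\label{Separated}
Suppose $|\dP_{<i}|<\nu_i$ for all $i$. Then $\dP$ is separated in each of the following cases.
\begin{enumerate}
\item Each $(\dP_i,\leq_0)$ is ${<}\nu_i$-closed and $|I\cap i|<\nu_i$.
\item $(\dP,\leq_0)$ is ${<}|I|^+$-closed and each $(\dP_{\geq i},\leq_0)$ is ${<}\nu_i$-distributive.
\end{enumerate}
\end{mylem}

\begin{proof}
Go through $I$ in increasing order. At stage $i$, directly extend the coordinates $\geq i$ into $\bigcap\mathcal D_i$. In case (2), lower bounds exist by assumption. In case (1), coordinate $j$ is changed only at stages $i\leq j$, so lower bounds can be taken coordinatewise.
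\end{proof}

The next lemma is a version of Magidor's argument for the Prikry property (see \cite{Mag76} and \cite[Section 6]{Git10}).

\begin{mylem}\label{Product}
A separated Magidor product $\dP$ is of Prikry type. If $\nu$ is regular and each $\dP_i$ is $\nu$-bounding below $p(i)$, then $\dP$ is $\nu$-bounding below $p$.
\end{mylem}

\begin{proof}
Let $Z$ be the set of conditions deciding a given statement, respectively forcing some bound below $\nu$ on a given name $\tau$. Fix a condition, which in the second case is below $p$. By separation it has a direct extension $q$ such that for all $i$ and $r\in\dP_{\leq i}$,
\begin{equation}\label{Fusion}
\text{if $r\cat t\in Z$ for some $t\leq_0q_{>i}$, then $r\cat q_{>i}\in Z$.}
\end{equation}
For $r\in\dP_{<i}$, let $\varphi_{i,r}$ be the following statement of the forcing language of $\dP_i$: there is $x$ in the generic filter with $r\cat x\cat q_{>i}\in Z$. By separation again, find $q'\leq_0q$ such that $q'(i)$ decides $\varphi_{i,r}$ for all $i$ and $r$.

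Choose $s\leq q'$ in $Z$ with as few coordinates as possible at which $s(i)\not\leq_0q'(i)$. We show that there are none. Otherwise let $i$ be the largest one and put $r:=s_{<i}$. By \eqref{Fusion}, $s(i)$ forces $\varphi_{i,r}$, and hence so does $q'(i)$. So below $q'(i)$ there is a $\dP_i$-name for the truth value, respectively the least bound, forced by the conditions $r\cat x\cat q_{>i}$ with $x$ in the generic filter. Let $x'\leq_0q'(i)$ decide, respectively bound, this name. Then $r\cat x'\cat q'_{>i}$ is in $Z$, extends $q'$, and has fewer non-direct coordinates than $s$. This is a contradiction.
\end{proof}

Finally, we need a way to trace the clubs added by one forcing with another, more distributive one.

\begin{mylem}\label{Capture}
Let $\nu\leq\lambda$ be regular and uncountable. Let $\dR$ be ${<}\nu$-distributive and let $r\mapsto p[r]$ be an order-preserving map from $\dR$ to $\dP$. Suppose that for each $\dP$-name $\tau$ for an ordinal below $\lambda$, there are densely many $r$ such that $p[r]\Vdash\tau<\beta$ for some $\beta<\lambda$.

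Let $\dot C$ be a $\dP$-name for a club in $\lambda$ and let $g$ be $\dR$-generic. Then $V[g]$ contains a club $E\subseteq\lambda$ such that for every $x\subseteq E\cap\cof({<}\nu)$ of size ${<}\nu$, we have $x\in V$ and $p[r]\Vdash\check x\subseteq\dot C$ for some $r\in g$.
\end{mylem}

\begin{proof}
For $\beta<\lambda$ choose $r_\beta\in g$ and $F(\beta)<\lambda$ such that $p[r_\beta]$ forces that $\dot C$ meets the interval $(\beta,F(\beta))$. Let $E$ consist of the limit ordinals $\gamma<\lambda$ such that $F(\beta)<\gamma$ for cofinally many $\beta<\gamma$. This set is closed, and it is unbounded because $\cf(\lambda)>\omega$ in $V[g]$. Given $x$, fewer than $\nu$ of the $r_\beta$ suffice to make every element of $x$ a limit point of $\dot C$. Let $r\in g$ be a lower bound for them.
\end{proof}

\section{The One-Point Forcing}

The forcing in this section is a variant of the product used in \cite{JP}. Instead of ideals we work directly with forcings which add ultrafilters. A \emph{normal $V$-ultrafilter} on $\rho$ is an ultrafilter on $\mathcal P(\rho)^V$ which contains all final segments and is closed under diagonal intersections of sequences from $V$. It is then also closed under intersections of sequences from $V$ of length ${<}\rho$.

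\begin{mydef}\label{System}
Let $\theta<\nu$ be infinite regular cardinals. A \emph{$(\theta,\nu)$-system} is a sequence $\mathcal S=(\nu_i,\rho_i,\dS_i,\dot U_i)_{i<\theta}$ such that:
\begin{enumerate}
\item $\nu_i$ and $\rho_i$ are regular, and $\nu\leq\nu_i<\rho_i<\nu_j$ for $i<j$.
\item $\dS_i$ is a ${<}\nu$-directed closed forcing, and $\dot U_i$ is an $\dS_i$-name for a normal $V$-ultrafilter on $\rho_i$ containing $B_i:=\{\beta<\rho_i\mid\cf^V(\beta)\geq\nu_i\}$.
\item $\prod_{j<i}(|\dS_j|\cdot2^{\rho_j})<\nu_i$, and the full product $\prod_{j\geq i}\dS_j$ is ${<}\nu_i$-distributive.
\end{enumerate}
We call $\sup_i\rho_i$ the \emph{height} of $\mathcal S$.
\end{mydef}

For the rest of this section, fix a $(\theta,\nu)$-system $\mathcal S$ of height $\delta$ and let $\lambda:=\delta^+$.

\begin{mydef}
The forcing $\dO_i$ has two kinds of conditions. The \emph{open} ones are the pairs $(s,A)$ with $s\in\dS_i$, $A\subseteq B_i$ and $s\Vdash\check A\in\dot U_i$. The \emph{closed} ones are the ordinals $\beta\in B_i$. We let $(s',A')\leq(s,A)$ if $s'\leq s$ and $A'\subseteq A$, and $\beta\leq(s,A)$ if $\beta\in A$. Closed conditions have no proper extensions. An extension is direct if both conditions are of the same kind.

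The forcing $\dO=\dO(\mathcal S)$ consists of those elements of the Magidor product of the $\dO_i$ which have only finitely many closed coordinates. A generic filter determines an increasing function $b\in\prod_{i<\theta}B_i$.
\end{mydef}

\begin{mylem}\label{OBasic}
\begin{enumerate}
\item $(\dO,\leq_0)$ is ${<}\nu$-directed closed and each $(\dO_{\geq i},\leq_0)$ is ${<}\nu_i$-distributive.
\item Each $\dO_{\geq i}$ is of Prikry type, and is $\nu'$-bounding for every regular $\nu'\notin\{\rho_j\mid j<\theta\}$.
\item $\dO$ is $\rho_i$-bounding below every condition whose $i$-th coordinate is closed.
\end{enumerate}
\end{mylem}

\begin{proof}
(1) For directed closure, take lower bounds in the $\dS_j$ and intersect the sets. For distributivity, fix $p\in\dO_{\geq i}$ and fewer than $\nu_i$ dense open sets $D_\varepsilon$. Consider the product of the $\dS_j$ over the open coordinates of $p$, which is ${<}\nu_i$-distributive. Let $D'_\varepsilon$ be the set of its elements which occur as the sequence of first components of some $q\leq_0p$ in $D_\varepsilon$. Each $D_\varepsilon'$ is dense open below the first components of $p$. Take an element of $\bigcap_\varepsilon D'_\varepsilon$, and at each open coordinate $j$ intersect the corresponding sets. There are fewer than $\rho_j$ of them, so the result is a condition, and it lies in every $D_\varepsilon$.

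(2) and (3). Let $(s,A)\in\dO_j$, and let $F$ be a function on $A$ which is regressive or takes fewer than $\rho_j$ values. By extending $s$ we find $(s',A')\leq_0(s,A)$ with $F$ constant on $A'$. Since closed conditions are dense and decide everything, $\dO_j$ is of Prikry type and is $\nu'$-bounding for regular $\nu'<\rho_j$. It is $\nu'$-bounding for regular $\nu'>\rho_j$ because a name for an ordinal has at most $\rho_j$ possible values. Below a closed condition it is trivial. Now apply Lemmas \ref{Separated}(2) and \ref{Product}.
\end{proof}

\begin{mylem}\label{OEffect}
Let $K$ be $\dO$-generic. In $V[K]$:
\begin{enumerate}
\item $\lambda$ is regular.
\item Every club in $\lambda$ has a subset of order type $\delta$ which is in $V$.
\item For each $\nu'<\delta$ there is an increasing $\omega$-sequence in $\delta$ which is not covered by any $Y\in V$ with $|Y|^V\leq\nu'$.
\item Let $(f_\beta)_{\beta<\lambda}\in V$ be a scale in $V$ on a set $a$ with $|a|<\nu\leq\min(a)$. Then it has an exact upper bound $h$ such that $\nu\leq\cf^V(h(x))<\delta$ for all $x\in a$.
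\end{enumerate}
\end{mylem}

\begin{proof}
(1) By Lemmas \ref{OBasic} and \ref{Basic}(3), $\dO_{\geq i}$ forces $\cf(\lambda)\geq\nu_i$. This is preserved by $\dO_{<i}$, which has size ${<}\nu_i$. So $\cf(\lambda)\geq\delta$, and since $\delta$ is singular, $\cf(\lambda)=\lambda$.

(2) Fix a name $\dot C$ for a club, a condition $p$ and $j<\theta$, and let $i:=j+1$. Let $\dR$ be $(\dO_{\geq i},\leq_0)$ below $p_{\geq i}$ and put $p[r]:=p_{<i}\cat r$. As $\dO_{<i}$ is small, every $\dO$-name for an ordinal below $\lambda$ is bounded by such an $\dO_{\geq i}$-name, and $\dO_{\geq i}$ is $\lambda$-bounding. So Lemma \ref{Capture} applies with $\nu_i$. In the extension by $\dR$ we have $\cf(\lambda)\geq\nu_i>\rho_j$, so the club $E$ contains $\rho_j$ many points of countable cofinality. Hence some direct extension of $p$ forces a ground model set of size $\rho_j$ into $\dot C$. Do this for each $j<\theta$ in turn, using the closure of $\leq_0$. The union of these sets is in $V$ and has order type at least $\delta$.

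(3) Choose $k$ with $\rho_k>\nu'$. Given $Y$ and a condition, we can remove $Y$ from the sets at all open coordinates $i\geq k$. So by density $(b(k+n))_{n<\omega}$ is not covered by $Y$.

(4) This follows the argument for Namba forcing in \cite{CM11} and \cite{JL}. Put $h(\rho_i):=b(i)$ if $\rho_i\in a$, and $h(x):=x$ for all other $x\in a$. Shrinking the sets at the open coordinates shows that $f_\beta<^*h$ for each $\beta$.

For exactness, suppose $p$ forces $\dot g(x)<\dot h(x)$ for all $x\in a$. Let $x\in a$ not be of the form $\rho_i$ with $p(i)$ closed. We claim that every $q\leq_0p$ has a direct extension forcing a bound below $x$ on $\dot g(x)$. If $x$ is not among the $\rho_i$, this is Lemma \ref{OBasic}(2). So let $x=\rho_i$ and $q(i)=(s,A)$. By directly extending $q_{>i}$, we may assume that it decides, for all $r\in\dO_{\leq i}$ and $\varepsilon<\rho_i$, whether $r$ forces $\dot g(x)=\varepsilon$ over the extension by $\dO_{>i}$. For $\beta\in A$, the possible values of $\dot g(x)$ below $q_{<i}\cat\beta\cat q_{>i}$ now form a subset of $\beta$ of size at most $|\dO_{<i}|<\cf(\beta)$. The supremum of this subset is a regressive function of $\beta$, so it can be made constant by directly extending $q(i)$. This proves the claim.

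Since $|a|<\nu$, one direct extension of $p$ bounds $\dot g$ off a finite set by a function in $(\prod a)^V$. That function is $<^*$ some $f_\beta$.
\end{proof}

The following theorem is what makes points non-approachable. It is stated so as to leave room for the rest of our forcing.

\begin{mysen}\label{Crux}
Let $K$ be $\dO$-generic, and let $V'$ be an extension of $V[K]$ by a forcing of size ${<}\nu$. Let $W_0\supseteq V'$ have the same subsets of $\lambda$ as $V'$. Let $\mu\leq\nu$ be regular and uncountable in $W_0$, and let $W$ be an extension of $W_0$ by a ${<}\mu$-closed forcing $\dQ$. Then in $W$:
\begin{enumerate}
\item If $d\in V$ is a normal coloring of $[\lambda]^2$ in $V$, then $d$ is not bounded on any cofinal subset of $\lambda$.
\item If the scale in Lemma \ref{OEffect}(4) has $|a|<\mu$, then $h$ is still an exact upper bound for it.
\end{enumerate}
\end{mysen}

\begin{proof}
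(1) Statements (1)--(3) of Lemma \ref{OEffect} hold in $W_0$, because every club of $\lambda$ in $W_0$ contains one from $V[K]$. Work in $W_0$ and suppose that $q\in\dQ$ forces that $\dot B\subseteq\lambda$ is cofinal and that $d$ is bounded by $i$ on $\dot B$. By normality there is $\nu'<\delta$ such that all the sets $\{\alpha<\beta\mid d(\alpha,\beta)\leq i\}$ have size at most $\nu'$ in $V$. Since $\lambda$ keeps uncountable cofinality, $q$ forces that every countable subset of $\dot B$ is covered by one of these sets.

Take a continuous increasing chain of length $\lambda$ of elementary submodels $N$ of some large $H(\chi)$, each of size ${<}\lambda$, with $\dQ,q,\dot B\in N$ and $N\cap\lambda\in\lambda$. The ordinals $N\cap\lambda$ form a club. Let $(\gamma_\varepsilon)_{\varepsilon<\delta}\in V$ be an increasing sequence from this club, and let $N_\varepsilon$ be a model in the chain with $N_\varepsilon\cap\lambda=\gamma_\varepsilon$. Let $(\varepsilon_n)_{n<\omega}$ be as in Lemma \ref{OEffect}(3) for $\nu'$.

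By elementarity we can choose $q\geq q_0\geq q_1\geq\cdots$ and ordinals $\beta_n$ such that
$$q_n\in N_{\varepsilon_n+1},\qquad\gamma_{\varepsilon_n}\leq\beta_n<\gamma_{\varepsilon_n+1},\qquad q_n\Vdash\beta_n\in\dot B.$$
A lower bound of the $q_n$ forces all $\beta_n$ into $\dot B$. So they lie in some $Y\in V$ with $|Y|^V\leq\nu'$. But then $\{\varepsilon<\delta\mid Y\cap[\gamma_\varepsilon,\gamma_{\varepsilon+1})\neq\emptyset\}$ is in $V$, has size at most $\nu'$ there, and contains every $\varepsilon_n$. This is a contradiction.

(2) By Lemmas \ref{OBasic} and \ref{Basic}(3), each $h(x)$ has cofinality at least $\nu$ in $V[K]$. So every function below $h$ in $V'$ is bounded by a function below $h$ in $V[K]$. No further functions from $a$ to $\delta$ appear in $W_0$ or $W$.
\end{proof}

\section{The Model}

Apter \cite{Apt98}, extending Laver \cite{Lav78}, showed that there is a class forcing which preserves all supercompact cardinals and makes each supercompact $\kappa$ indestructible under ${<}\kappa$-directed closed forcing. Global choice can be added without adding sets. So we may work under the following:

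\begin{myass}
$V$ satisfies global choice and has a proper class of supercompact cardinals, all of them indestructible. $X$ is a class of nonzero ordinals.
\end{myass}

We use Laver functions, phrased with the small embeddings of Magidor \cite{Mag71}. Say that $\ell\colon\kappa\to V_\kappa$ \emph{guesses $x$ at $\chi$} if there are $\alpha<\bar\chi<\kappa$ and an elementary $\pi\colon V_{\bar\chi}\to V_\chi$ with critical point $\alpha$ such that $\pi(\alpha)=\kappa$ and $\pi(\ell(\alpha))=x$. Laver's proof gives a function which also works in outer models:

\begin{mylem}\label{Guess}
For each supercompact $\kappa$ there is $\ell\colon\kappa\to V_\kappa$ with the following property. In every forcing extension which has the same $V_\kappa$ and in which $\kappa$ is supercompact, $\ell$ guesses $x$ at $\chi$ whenever $\chi>\kappa$ and $x\in V_\chi$.
\end{mylem}

\begin{proof}
Fix a well-ordering of $V_\kappa$ and define $\ell$ by recursion. Suppose that $\ell\uhr\alpha$ maps into $V_\alpha$ and fails to guess some $x\in V_\chi$ at some $\chi\in(\alpha,\kappa)$. Take the least such $\chi$ and let $\ell(\alpha)$ be the first such $x$. Otherwise let $\ell(\alpha):=\emptyset$. This recursion only refers to $V_\kappa$ and the well-ordering.

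Work in an extension as in the statement and suppose $\chi$ is the least ordinal at which the conclusion fails. Let $j$ be a $|V_\chi|$-supercompactness embedding with critical point $\kappa$. Its target model is correct about guessing up to $\chi$, so $x:=j(\ell)(\kappa)$ is in $V_\chi$ and is not guessed at $\chi$. However, $j\uhr V_\chi$ witnesses in the target model that $j(\ell)$ guesses $j(x)$ at $j(\chi)$. This contradicts elementarity.
\end{proof}

Let $\mu_0:=\omega$. Given $\mu_\xi$, let $\kappa_\xi<\mu_{\xi+1}$ be the next two supercompact cardinals. For limit $\zeta$ put $\delta_\zeta:=\sup_{\xi<\zeta}\mu_\xi$. Let $\mu_\zeta:=\delta_\zeta$ if $\delta_\zeta$ is regular, and $\mu_\zeta:=\delta_\zeta^+$ otherwise. The $\mu_\xi$ will be the regular cardinals of the final model. Let $\ell_\xi$ be the function of Lemma \ref{Guess} for $\kappa_\xi$.

\begin{mydef}
For $\xi\in X$, let $D_\xi$ consist of the inaccessible $\alpha\in(\mu_\xi,\kappa_\xi)$ such that $\ell_\xi[\alpha]\subseteq V_\alpha$ and $\ell_\xi(\alpha)$ is a pair whose first component $\mathcal S_\alpha$ is a $(\theta,\nu)$-system for some $\theta$ and some $\nu>2^\alpha$. Let $D:=\bigcup_{\xi\in X}D_\xi$.

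For ordinals $\beta\leq\beta'$, let $\dM_{[\beta,\beta')}$ be the Magidor product of the $\dO(\mathcal S_\alpha)$ for $\alpha\in D\cap[\beta,\beta')$, and let $\dM_{<\beta}:=\dM_{[0,\beta)}$. The class forcing $\dM$ is $\bigcup_\beta\dM_{<\beta}$, where $q\leq p$ if $\dom(q)\supseteq\dom(p)$ and $q\uhr\dom(p)\leq p$. The ordering $\leq_0$ and the tails $\dM_{\geq\beta}$ are defined in the same way.
\end{mydef}

Note that the values at new coordinates are unrestricted, even in a direct extension. If $\alpha<\alpha'$ are in $D$, then $\mathcal S_\alpha\in V_{\alpha'}$. Hence $|\dM_{<\alpha}|\leq2^\alpha$ for $\alpha\in D$. By Lemma \ref{Separated}(1), each $\dM_{[\beta,\beta')}$ is separated by the cardinals $(2^\alpha)^+$, so it is of Prikry type.

A regular cardinal $\nu$ occurs as a $\rho_i$ in at most one $\mathcal S_\alpha$. So by Lemmas \ref{OBasic} and \ref{Product}, there are densely many conditions below which $\dM_{[\beta,\beta')}$ is $\nu$-bounding. If $\nu$ is one of the $\mu_\xi$, it is $\nu$-bounding outright.

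Let $G$ be $\dM$-generic and let $G_{<\beta}$ be the induced filter on $\dM_{<\beta}$.

\begin{mylem}\label{MLemma}
\begin{enumerate}
\item $V[G]=\bigcup_\beta V[G_{<\beta}]$ is a model of $\ZFC$.
\item If $\iota$ is the least inaccessible above $\mu_\xi$, then $|\dM_{<\mu_\xi}|<\iota$, and $V[G]$ and $V[G_{<\mu_\xi}]$ have the same $V_\iota$. If $\xi$ is a successor, then $|\dM_{<\mu_\xi}|<\mu_\xi$ and $\mu_\xi$ is inaccessible in $V[G]$.
\item Every $V$-regular $\nu\geq\mu_\xi$ has cofinality at least $\mu_\xi$ in $V[G]$.
\end{enumerate}
\end{mylem}

\begin{proof}
Part (2) follows from Lemma \ref{Basic}(2), since $\leq_0$ is ${<}\iota$-closed above $\mu_\xi$. In particular, the power set axiom holds.

For the remaining axioms it suffices to check pretameness (see \cite[Chapter 2]{Fri00}). Given a condition $p$ and dense open classes $(Z_\varepsilon)_{\varepsilon<\nu}$, we need $q\leq p$ such that each $Z_\varepsilon$ has a subset which is predense below $q$. Extend $p$ to $p_0\in\dM_{<\beta_0}$ with $\beta_0>\nu$. Given $p_n\in\dM_{<\beta_n}$, go through all pairs $(\varepsilon,r)\in\nu\times\dM_{<\beta_n}$ and build a $\leq_0$-decreasing sequence in $\dM_{\geq\beta_n}$, starting from the empty condition. At each step, choose $t$ with $r\cat t\in Z_\varepsilon$ if this is possible. There is enough closure to obtain a lower bound $t_n\in\dM_{[\beta_n,\beta_{n+1})}$. Put $p_{n+1}:=p_n\cat t_n$ and $q:=\bigcup_np_n$.

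If $q'\leq q$ is in $Z_\varepsilon$, then $q'_{\geq\beta_n}\leq_0t_n$ for some $n$. By construction, $q'_{<\beta_n}\cat t_n\in Z_\varepsilon$. So the members of $Z_\varepsilon$ of the form $r\cat t_n$ with $r\in\dM_{<\beta_n}$ form a set which is predense below $q$.

For (3), first let $\xi$ be a successor. By Lemma \ref{Basic}(3), each $\dM_{[\mu_\xi,\beta)}$ forces $\cf(\nu)\geq\mu_\xi$, and this is preserved by the small forcing $\dM_{<\mu_\xi}$. For limit $\xi$ it follows that $\cf(\nu)\geq\delta_\xi$. Since cofinalities are regular, $\cf(\nu)\geq\mu_\xi$.
\end{proof}

In $V[G]$, let $\dC$ be the iteration of the collapses $\Coll(\mu_\xi,{<}\mu_{\xi+1})$, $\xi\in\mathrm{Ord}$, with full support at every limit ordinal. Let $H$ be $\dC$-generic and put $W:=V[G][H]$. By Lemma \ref{MLemma}(2), $\dC_{<\xi}$ is already defined in $V[G_{<\mu_\xi}]$ and has size below the next inaccessible.

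\begin{mylem}\label{WLemma}
$W$ is a model of $\ZFC+\GCH$ whose infinite regular cardinals are exactly the $\mu_\xi$. Its singular cardinals are the $\delta_\zeta$ which are singular in $V$. Every $V$-regular $\nu\in[\mu_\xi,\mu_{\xi+1})$ has cofinality $\mu_\xi$ in $W$.
\end{mylem}

\begin{proof}
This is the usual analysis, by induction on the stages. The tail $\dC_{\geq\xi}$ is ${<}\mu_\xi$-closed, and for successor $\xi$ the forcing $\dC_{<\xi}$ is $\mu_\xi$-cc of size $\mu_\xi$. So $\ZFC$ is preserved, and Lemma \ref{MLemma}(3) remains true in $W$, first for successor $\xi$ and then for limit $\xi$ as before. All cardinals in $(\mu_\xi,\mu_{\xi+1})$ are collapsed to $\mu_\xi$.

The subsets of $\mu_\xi$ lie in $V[G][H_{\leq\xi}]$, where $2^{\mu_\xi}=\mu_{\xi+1}$. For singular $\delta_\zeta$, the subsets of $\delta_\zeta$ lie in $V[G][H_{<\zeta}]$. There they number less than $\mu_{\zeta+1}$, so the next collapse forces $2^{\delta_\zeta}=\delta_\zeta^+$.
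\end{proof}

\section{The Main Theorem}

\begin{mysen}\label{Main}
In $W$, let $\delta$ be singular and let $\xi\in X$ satisfy $\cf(\delta)<\mu_\xi<\delta$. Let $a\in V$ be any cofinal subset of $\delta$ which consists of regular cardinals of $W$ and has size ${<}\mu_\xi$. Then for every scale on $a$, stationarily many $\gamma\in\delta^+\cap\cof(\mu_\xi)$ are good but not approachable. In particular, $\delta^+\cap\cof(\mu_\xi)\notin I[\delta^+]$.
\end{mysen}

Such a set $a$ always exists, since $\cf^V(\delta)<\mu_\xi$ by Lemma \ref{WLemma}. For $\delta=\aleph_\omega$ we may take $a=\{\aleph_n\mid n<\omega\}$. When $X$ is the class of all nonzero ordinals, Theorem \ref{Main} and Fact \ref{Shelah} give the first theorem of the introduction.

\begin{proof}
Let $\delta=\delta_\zeta$, $\lambda:=\delta^+=\mu_\zeta$, $\mu:=\mu_\xi$ and $\kappa:=\kappa_\xi$. Let $\theta:=\cf^V(\delta)<\mu$. We may assume $\min(a)>\mu_{\xi+1}$. By Solovay's theorem \cite{Sol74}, $2^\delta=\lambda$ in $V$. So we can fix in $V$ a scale $f=(f_\beta)_{\beta<\lambda}$ on $a$, as well as a normal subadditive coloring $d\colon[\lambda]^2\to\theta$.

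\begin{myclaim}\label{StillScale}
$f$ is a scale in $W$.
\end{myclaim}

\begin{proof}
Any function in $(\prod a)^W$ lies in $V[G][H_{<\xi}]$, and hence in the extension by $\dM_{[\mu_{\xi+1},\delta)}\times(\dM_{<\mu_{\xi+1}}*\dot\dC_{<\xi})$. The second factor has size ${<}\min(a)$, so the function is bounded by one added by the first factor. That factor is $x$-bounding for each $x\in a$, and its direct extension ordering is ${<}\mu$-closed. So the function is bounded by one in $V$.
\end{proof}

By Facts \ref{Shelah} and \ref{Scales}(1), it is enough to consider $f$ and $d$. Working in $V$, let $S$ be the set of all $\gamma<\lambda$ for which there are $\alpha$, $e$, $\bar a$ and $\bar f$ as follows:
\begin{enumerate}
\item[(a)] $\alpha\in D_\xi$ and $\mathcal S_\alpha$ is a $(\theta,\bar\nu)$-system of some height $\bar\delta$, where $\bar\nu>2^\alpha$. With $\bar\lambda:=\bar\delta^+$, the map $e\colon\bar\lambda\to\gamma$ is increasing and cofinal.
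\item[(b)] $\bar d(\beta,\beta'):=d(e(\beta),e(\beta'))$ is a normal coloring of $[\bar\lambda]^2$.
\item[(c)] $\bar f$ is a scale of length $\bar\lambda$ on $\bar a\subseteq\bar\delta\smallsetminus\bar\nu$. Moreover $e[\bar a]=a$, and $f_{e(\beta)}(e(x))=e(\bar f_\beta(x))$ for all $\beta<\bar\lambda$ and $x\in\bar a$.
\end{enumerate}

\begin{myclaim}\label{PointsOfS}
In $W$, every $\gamma\in S$ has cofinality $\mu$, is good for $f$ and is not $d$-approachable.
\end{myclaim}

\begin{proof}
Since $\mu<\bar\lambda<\kappa$, Lemma \ref{WLemma} gives $\cf(\gamma)=\cf(\bar\lambda)=\mu$. Let $K$ be the $\dO(\mathcal S_\alpha)$-generic filter induced by $G$, and let $V':=V[K][G_{<\alpha}][H_{<\xi}]$. This is an extension of $V[K]$ by a forcing of size at most $2^\alpha<\bar\nu$. Every element of $D$ above $\alpha$ is an inaccessible above the rank of $\mathcal S_\alpha$. So by Lemma \ref{Basic}(2), $W_0:=V[G][H_{<\xi}]$ has the same subsets of $\bar\lambda$ as $V'$. Every set in $W$ lies in an extension of $W_0$ by ${<}\mu$-closed set forcing. Thus the conclusions of Theorem \ref{Crux} hold in $W$.

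If $\gamma$ were $d$-approachable, then by Lemma \ref{Refine}, $d$ would be bounded on a cofinal subset of $e[\bar\lambda]$. Then $\bar d$ would be bounded on a cofinal subset of $\bar\lambda$, contradicting Theorem \ref{Crux}(1).

By Theorem \ref{Crux}(2), $\bar f$ has an exact upper bound whose values have $V$-cofinality in $[\bar\nu,\bar\delta)$, and therefore cofinality $\mu$ in $W$. So $\bar\lambda$ is good for $\bar f$ by Fact \ref{Scales}(2). By (c), the image under $e$ of a witnessing set shows that $\gamma$ is good for $f$.
\end{proof}

It remains to show that $S$ is stationary in $W$. Let $\dP:=\dM_{<\delta}*\dot\dC_{<\zeta}$. By Lemma \ref{MLemma}(2), $V[G][H_{<\zeta}]$ has the same subsets of $\lambda$ as the extension by $\dP$, and $\dC_{\geq\zeta}$ is ${<}\lambda$-closed there. So it suffices to show that $\dP$ forces $S$ to be stationary.

We trace the clubs added by $\dP$ with a directed closed forcing in $V$. For $\eta<\zeta$ let
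$$\dL_\eta:=\dM_{<\mu_{\eta+1}}*\dot\dC_{<\eta},$$
a forcing of size ${<}\mu_{\eta+1}$. Let $\dT_\eta$ be the term forcing of all $\dL_\eta$-names in $V_{\mu_{\eta+1}}$ for elements of $\Coll(\mu_\eta,{<}\mu_{\eta+1})$, where $t'\leq t$ if every condition forces $t'\leq t$. Taking unions shows that $\dT_\eta$ is ${<}\mu_\eta$-directed closed. The possible domains of a name are covered by a set of size ${<}\mu_{\eta+1}$, so a $\Delta$-system argument shows that $\dT_\eta$ is $\mu_{\eta+1}$-Knaster. Define the full support product
$$\dR:=\prod_{\xi<\eta<\zeta}\dR_\eta,\qquad\text{where }\dR_\eta:=(\dM_{[\mu_\eta,\mu_{\eta+1})},\leq_0)\times\dT_\eta.$$
Each $\dR_{\geq\eta}$ is ${<}\mu_\eta$-directed closed. In particular, $\dR$ is ${<}\mu_{\xi+1}$-directed closed.

We regard any $t\in\prod_{\eta<\zeta}\dT_\eta$ as a name for a condition in $\dC_{<\zeta}$, and we call the conditions of the form $(m,t)$ \emph{tidy}. Given a tidy $p=(m,t)$, let $r_p\in\dR$ consist of $m_{\geq\mu_{\xi+1}}$ and $t_{>\xi}$. For $r\leq r_p$, let $p[r]\leq p$ be obtained by replacing these parts with those of $r$. The map $r\mapsto p[r]$ preserves the order.

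\begin{myclaim}\label{Tidy}
The tidy conditions are dense in $\dP$. If $p$ is tidy, $\tau$ is a $\dP$-name for an ordinal below $\lambda$ and $r\leq r_p$, there are $r'\leq r$ and $\beta<\lambda$ with $p[r']\Vdash\tau<\beta$.
\end{myclaim}

\begin{proof}
Let $(m,\dot c)\in\dP$ and $\eta<\zeta$. After forcing with $\dM_{[\mu_{\eta+1},\delta)}$, which does not change $V_{\mu_{\eta+1}}$, the name $\dot c(\eta)$ becomes an $\dL_\eta$-name which is equivalent to an element of $\dT_\eta$. As $|\dT_\eta|\leq\mu_{\eta+1}$, this element is decided on a dense open subset of $(\dM_{[\mu_{\eta+1},\delta)},\leq_0)$. At most $\alpha$ many $\eta$ have $\mu_{\eta+1}\leq\alpha$. So by separation, one $m'\leq_0m$ decides these elements for all $\eta$. This gives a tidy condition equivalent to $(m',\dot c)$. If we only need to treat $\eta>\xi$, then $m$ is not changed below $\mu_{\xi+1}$.

Now let $p[r]=(m,t)$. By the maximum principle, there is $(m,\dot c)\leq(m,t)$ such that $\dot c$ agrees with $t$ on $\xi+1$ and $(m,\dot c)\Vdash\tau=\tau'$ for some $\dM_{<\delta}*\dot\dC_{\leq\xi}$-name $\tau'$. By the previous paragraph we can pass to a tidy $(m',t')$, changing nothing below $\mu_{\xi+1}$ in $m$ or up to $\xi$ in $t$. Replace each $t'(\eta)$ by a name which equals $t'(\eta)$ if that extends $t(\eta)$, and equals $t(\eta)$ otherwise. This yields an equivalent condition of the form $p[r'']$ with $r''\leq r$.

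Finally, $\dM_{<\delta}*\dot\dC_{\leq\xi}$ is the product of $\dM_{[\mu_{\xi+1},\delta)}$ and a forcing of size $\mu_{\xi+1}<\lambda$. So $\tau'$ is bounded by an $\dM_{[\mu_{\xi+1},\delta)}$-name for an ordinal below $\lambda$. This forcing is $\lambda$-bounding, so one more direct extension gives $r'$.
\end{proof}

Fix a tidy $p$ and a $\dP$-name $\dot C$ for a club in $\lambda$. Let $g$ be $\dR$-generic over $V$ with $r_p\in g$.

\begin{myclaim}\label{SystemExists}
In $V[g]$, the cardinals $\mu_\eta$ with $\xi<\eta\leq\zeta$ are regular, and there is a $(\theta,\mu_{\xi+1})$-system of height $\delta$.
\end{myclaim}

\begin{proof}
Let $\eta\in(\xi,\zeta)$ be a successor. Then $\dR_{\geq\eta}$ is ${<}\mu_\eta$-closed, and $\dR_{<\eta}$ has size at most $\mu_\eta$ and is $\mu_\eta$-cc, in $V$ as well as in $V[g_{\geq\eta}]$. So every $V$-regular cardinal $\geq\mu_\eta$ has cofinality $\geq\mu_\eta$ in $V[g]$. As in Lemma \ref{MLemma}(3), this gives the first assertion. By Easton's lemma, $\delta$ is a strong limit in $V[g]$, and its cofinality is still $\theta$.

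Keep $\eta$ fixed and let $\rho:=\mu_{\eta+1}$. We construct a generic ultrafilter on $\rho$, in the manner of \cite{GJM78}. By indestructibility, $\rho$ is measurable in $V[g_{>\eta}]$. Let $j\colon V[g_{>\eta}]\to N$ be the ultrapower by a normal measure on $\rho$. Write $\dR_{\leq\eta}=\dK\times\dT_\eta$ with $\dK\in V_\rho$. Splitting the collapse at $\rho$ gives
$$j(\dR_{\leq\eta})\cong\dK\times\dT_\eta\times\dS^\eta,$$
where $\dS^\eta$ is the term forcing, computed in $N$, for $\Coll(\mu_\eta,[\rho,j(\rho)))$ over $\dL_\eta$. Under this identification $j$ sends $r$ to $(r,1)$. In $V[g_{>\eta}]$ the forcing $\dS^\eta$ has size at most $2^\rho$. It is ${<}\mu_\eta$-directed closed there, because $N$ is closed under $\rho$-sequences.

After forcing with $\dS^\eta$ over $V[g]$, the embedding $j$ lifts to $V[g]$. Let $\dot U^\eta$ name the normal $V[g]$-ultrafilter $\{A\in\mathcal P(\rho)^{V[g]}\mid\rho\in j(A)\}$. It contains the set of $V$-regular cardinals in $(\mu_\eta,\rho)$, and these have cofinality at least $\mu_\eta$ in $V[g]$.

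In $V[g]$, choose recursively an increasing cofinal sequence $(\eta_i)_{i<\theta}$ of successor ordinals in $(\xi,\zeta)$, and put
$$\nu_i:=\mu_{\eta_i},\qquad\rho_i:=\mu_{\eta_i+1},\qquad\dS_i:=\dS^{\eta_i},\qquad\dot U_i:=\dot U^{\eta_i}.$$
Since $\delta$ is a strong limit of cofinality $\theta$, we can arrange that $\prod_{j<i}(|\dS_j|\cdot2^{\rho_j})<\nu_i$. As $\dR$ adds no sequences of length ${<}\mu_{\xi+1}$, each $\dS_i$ is ${<}\mu_{\xi+1}$-directed closed in $V[g]$.

It remains to check distributivity. For $j\geq i$, the model $V[g_{\geq\eta_i}]$ is an extension of $V[g_{>\eta_j}]$ by ${<}\nu_i$-closed forcing, so $\dS_j$ is ${<}\nu_i$-closed in it. It also contains the sequence $(\dS_j)_{j\geq i}$, because $\dR_{<\eta_i}$ adds no $\theta$-sequences. So $\prod_{j\geq i}\dS_j$ is ${<}\nu_i$-closed in $V[g_{\geq\eta_i}]$. Since $\dR_{<\eta_i}$ is $\nu_i$-cc there, the product is ${<}\nu_i$-distributive in $V[g]$.
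\end{proof}

Work in $V[g]$ and let $\mathcal S$ be the system of Claim \ref{SystemExists}. Here $\lambda=\delta^+$ and $d$ is normal. Also $f$ is still a scale, since no functions on $a$ were added. By Claim \ref{Tidy} we can apply Lemma \ref{Capture}, with $\nu=\mu_{\xi+1}$, to obtain a club $E\subseteq\lambda$.

The forcing $\dR$ does not change $V_\kappa$, and $\kappa$ is still supercompact by indestructibility. Apply Lemma \ref{Guess} to
$$x:=\big(\mathcal S,(\ell_\xi,\mu,\mu_{\xi+1},\lambda,d,a,f,E)\big)$$
and a large limit ordinal $\chi$. We get an elementary $\pi\colon V_{\bar\chi}\to V_\chi^{V[g]}$ with critical point $\alpha$, where $\bar\chi<\kappa$, $\pi(\alpha)=\kappa$ and $\pi(\ell_\xi(\alpha))=x$. We denote preimages under $\pi$ by bars.

Since $\mu<\kappa$ is in the range of $\pi$, we have $\mu<\alpha$. The preimage of $\ell_\xi$ is $\ell_\xi\uhr\alpha$, so $\ell_\xi[\alpha]\subseteq V_\alpha$. Now $V_{\bar\chi}$ is a rank initial segment of $V$ of limit height, so it is correct about the following statements, which hold in it by elementarity:
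\begin{itemize}
\item $\alpha$ is inaccessible, and $\bar{\mathcal S}$ is a $(\theta,\bar\nu)$-system of height $\bar\delta$, where $\bar\nu:=\pi^{-1}(\mu_{\xi+1})>2^\alpha$;
\item $\bar\lambda=\bar\delta^+$, $\bar d$ is normal, and $\bar f$ is a scale on $\bar a\subseteq\bar\delta\smallsetminus\bar\nu$.
\end{itemize}
In particular, $\alpha\in D_\xi$ and $\mathcal S_\alpha=\bar{\mathcal S}$.

Let $e:=\pi\uhr\bar\lambda$ and $\gamma:=\sup e[\bar\lambda]<\lambda$. By the closure of $\dR$, $e\in V$. Since $\theta$ and $|a|$ are below the critical point, $\bar d(\beta,\beta')=d(e(\beta),e(\beta'))$ and $e[\bar a]=a$. So (a)--(c) hold in $V$, and $\gamma\in S$.

On the other hand, $\pi$ maps the unbounded set $\bar E\subseteq\bar\lambda$ into $E$, so $\gamma\in E$. As $\cf(\gamma)=\bar\lambda<\mu_{\xi+1}$, Lemma \ref{Capture} gives $r\leq r_p$ with $p[r]\Vdash\gamma\in\dot C$. Thus $p$ has an extension forcing that $\dot C$ meets $S$. The tidy conditions are dense, so $\dP$ forces $S$ to be stationary. With Claims \ref{StillScale} and \ref{PointsOfS}, this completes the proof.
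\end{proof}

\section{Approachability at the Remaining Cofinalities}

If $\xi\notin X$, the only forcing between $\mu_\xi$ and $\mu_{\xi+1}$ is a Levy collapse. We can then adapt the known argument that approachability holds in Magidor's model for stationary reflection at $\aleph_{\omega+1}$ from \cite{Mag82}.

\begin{mysen}\label{Positive}
Let $\xi\notin X$ be a successor ordinal. Then in $W$, $\delta^+\cap\cof(\mu_\xi)\in I[\delta^+]$ for every singular $\delta>\mu_\xi$.
\end{mysen}

\begin{proof}
Let $\mu:=\mu_\xi$. By Fact \ref{Shelah} we may assume that $\cf^W(\delta)<\mu$, so that $\theta:=\cf^V(\delta)<\mu$. Fix a normal subadditive $d\colon[\delta^+]^2\to\theta$ in $V$, and let $\gamma<\delta^+$ have cofinality $\mu$ in $W$. We show that $\gamma$ is $d$-approachable in $W$.

By Lemma \ref{WLemma}, $\nu:=\cf^V(\gamma)$ lies in $[\mu,\mu_{\xi+1})$. In $V$ the cardinal $\mu$ is supercompact, so there is a ${<}\mu$-complete ultrafilter $U$ on $\gamma$ containing all final segments. For each $\beta<\gamma$, the function $d(\beta,\cdot)$ is constant on a set in $U$. The constant has the same value $i$ for all $\beta$ in some cofinal $A\subseteq\gamma$ of order type $\nu$. By completeness, for every $x\subseteq A$ in $V$ of size ${<}\mu$ there is $\beta'<\gamma$ above $x$ such that $d(\beta,\beta')=i$ for all $\beta\in x$.

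The same holds for $x\in W$. Such an $x$ lies in $V[G][H_{<\xi}]$. Since $D$ has no elements in $[\mu,\mu_{\xi+1}]$, Lemma \ref{Basic}(2) shows that it lies in $V[G_{<\mu}][H_{<\xi}]$. This is a $\mu$-cc extension of $V$, so $x$ is covered by a subset of $A$ in $V$ of size ${<}\mu$.

In $W$ we can therefore choose an increasing cofinal sequence $(\beta_\varepsilon)_{\varepsilon<\mu}$ in $A$, together with ordinals $\beta'_\varepsilon$, such that $\beta_{\varepsilon'}<\beta'_\varepsilon<\beta_\varepsilon$ and $d(\beta_{\varepsilon'},\beta'_\varepsilon)=i$ whenever $\varepsilon'<\varepsilon$. On an unbounded set of $\varepsilon$, the color $d(\beta'_\varepsilon,\beta_\varepsilon)$ has a constant value $i'$. By subadditivity, $d$ is bounded by $\max\{i,i'\}$ on the corresponding $\beta_\varepsilon$.
\end{proof}

Since $\mu_n=\aleph_n$ in $W$, Theorems \ref{Main} and \ref{Positive} give the second theorem of the introduction. More generally, let $\mu_\xi$ be the successor of a regular cardinal in $W$, and let $\cf(\delta)<\mu_\xi<\delta$. Then $\delta^+\cap\cof(\mu_\xi)\notin I[\delta^+]$ if and only if $\xi\in X$.

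Theorem \ref{Main} has no restriction on $\xi$, but the proof of Theorem \ref{Positive} uses that $\mu_\xi$ was supercompact in $V$. So we can switch on every cofinality, while we have only shown how to switch off the successors of regular cardinals. We leave the remaining case open.

\begin{myque}
Can one arrange, for every class $X$, that the conclusion of Theorem \ref{Positive} also holds at all limit ordinals $\xi\notin X$, while keeping Theorem \ref{Main}?
\end{myque}

\end{document}
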